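```latex
\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}
\newtheorem{prob}[prop]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\topGro}{\widehat{\fG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cl}{\mathrm{Cl}}
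\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rajcode}{\mathsf{rajcode}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\Seg}{\mathsf{Seg}}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\definition}[1]{{\color{darkred}\emph{#1}}}

\title[Gorenstein loci of Schubert varieties]{Gorenstein loci of Schubert varieties and reciprocity of Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Schubert varieties, Gorenstein locus, class groups, Grothendieck polynomials, Kazhdan--Lusztig polynomials}
\subjclass[2020]{Primary 14M15; Secondary 05E14, 13H10}

\begin{document}

\begin{abstract}
The top-degree component of a Grothendieck polynomial records the lowest-degree part of the canonical module of a matrix Schubert variety.
We determine where the canonical module of a type~A Schubert variety is locally free.
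Woo and Yong conjectured that the non-Gorenstein locus and the non-factorial locus are unions of irreducible components of the singular locus.
We prove both conjectures over every algebraically closed field, by showing that the non-Cartier locus of an arbitrary Weil divisor is such a union.
The proof turns a divisor into a configuration of lines, which we control with polygons called ``islands''.
We use the theorem to compute all local class groups, and to express the linear coefficient of a Kazhdan--Lusztig polynomial as the rank of a matrix of signs.
Then we decide which localizations of a double Grothendieck polynomial are reciprocal.
\end{abstract}

\maketitle

\section{Introduction}
\label{S: Intro}

The Grothendieck polynomial $\fG_w$ of Lascoux and Sch\"utzenberger~\cite{LS} encodes the Hilbert series of a matrix Schubert variety~\cite{KM}.
This variety is Cohen--Macaulay, so reading $\fG_w$ from the top down gives the Hilbert series of its canonical module.
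In particular, the top-degree component $\topGro_w$ describes the lowest-degree part of that module.
Pechenik, Speyer and Weigandt~\cite{PSW} find the leading monomial $x^{\rajcode(w)}$ of $\topGro_w$, and Pan and Yu~\cite{PY} compute it with snow diagrams.
Later work relates top-degree components to Schubert polynomials~\cite{Yu}, shows that their supports are M-convex~\cite{NW}, and treats skew-symmetric matrices~\cite{Cho}.

These results concern one graded piece of the canonical module at one point.
We consider the whole module at all points and ask where it is free, that is, where the variety is Gorenstein.
The top-degree component does not decide this, even at the origin (see Example~\ref{E: ladder}).
We work with the Schubert varieties $X_w$ in the complete flag variety, whose local models include all matrix Schubert varieties.
For $v \leq w$, let $Y_{v,w}$ be the slice of $X_w$ transverse to the Schubert cell of $v$ (see \S\ref{S: Background}).
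The following is known about the singularities of $X_w$.

\begin{thm}
\label{T: known}
Let $w \in S_n$.
\begin{enumerate}
\item[(A)] \cite{BW, Cor, KLR, Man1} The irreducible components $X_v$ of the singular locus of $X_w$ are given by three explicit families of patterns.
\item[(B)] \cite{Cor, Man2} For two of these families, $Y_{v,w}$ is the variety of $s \times t$ matrices of rank at most one, with $s,t \geq 2$.
For the third, it is a nondegenerate quadric cone of dimension at least five.
\item[(C)] \cite{WY1, BMB} Pattern conditions on $w$ decide whether $X_w$ is Gorenstein at all of its points, and whether it is factorial at all of its points.
\end{enumerate}
\end{thm}

We call a component $X_v$ of the singular locus a \definition{Segre component} of \definition{size} $(s,t)$ if $Y_{v,w}$ is isomorphic to the variety of $s\times t$ matrices of rank at most one, with $s, t \geq 2$.
Along such a component $X_w$ is not factorial, and it is generically Gorenstein exactly when $s = t$.
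In 2006, Woo and Yong~\cite{WY1} conjectured that the components with $s \neq t$ make up the entire non-Gorenstein locus.
They restate this with interval patterns in~\cite[\S6]{WY2}, where they make the parallel conjecture for the non-factorial locus.
Perrin~\cite{Per} proves the Gorenstein statement for minuscule Schubert varieties.
As far as we know, both conjectures have remained open for the flag variety.
We prove them in \S\ref{S: Proof}, together with a statement about all divisors:

\begin{thm}
\label{T: Main}
Let $u \leq w$ in $S_n$, and work over any algebraically closed field.
\begin{enumerate}
\item[(a)] For every Weil divisor $D$ on $X_w$, each irreducible component of the locus where $D$ is not Cartier is a Segre component.
\item[(b)] The variety $X_w$ is Gorenstein at $u$ if and only if every Segre component containing $X_u$ has $s = t$.
\item[(c)] The variety $X_w$ is factorial at $u$ if and only if no Segre component contains $X_u$.
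\end{enumerate}
\end{thm}

Thus a divisor that is Cartier at the generic points of the singular locus is Cartier everywhere.
This is special to type A: all three statements fail in type $D_6$ (see Example~\ref{E: type D}).

Our proof is diagrammatic, and it does not use Theorem~\ref{T: known}.
A line bundle on the punctured slice has a weight on each one-dimensional torus orbit.
We view each weight as a line in $\RR^n$, and the bundle is trivial if all of these lines pass through one point.
We show that they always do, unless $w$ is obtained from $v$ by switching the corners of a polygon called an island.
The idea of reading equivariant data from one-dimensional orbits goes back to Goresky, Kottwitz and MacPherson~\cite{GKM}, and to Braden and MacPherson~\cite{BM} for slices of Schubert varieties.

Finally, Theorem~\ref{T: Main} computes the class group of every local ring of $X_w$.
As a result, the coefficient of $q$ in the Kazhdan--Lusztig polynomial $P_{u,w}(q)$ is the rank of a matrix of signs with one row for each Segre component containing $X_u$.
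The theorem also tells us when the localization of a double Grothendieck polynomial is reciprocal, so that it reads the same from the top as from the bottom.

The sections proceed as follows.
In \S\ref{S: Background}, we fix notation for Bruhat order and for slices.
In \S\ref{S: Islands}, we define islands and compute their slices.
In \S\ref{S: Proof}, we prove Theorem~\ref{T: Main}.
In \S\ref{S: Class groups}, we treat class groups and Kazhdan--Lusztig polynomials.
In \S\ref{S: Reciprocity}, we return to Grothendieck polynomials and matrix Schubert varieties.
In \S\ref{S: Open}, we list some questions that remain.

\section{Background}
\label{S: Background}

\subsection{Permutations and rectangles}

We draw $y \in S_n$ as the set of its \definition{points} $(i, y(i))$, with row $1$ at the top and column $1$ at the left.
For positions $a, b \in [n] \times [n]$, write $a \prec b$ if $a$ is strictly northwest of $b$.
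In that case $R(a,b)$ is the closed rectangle with corners $a$ and $b$.
Let $a|b$ be the position in the row of $a$ and the column of $b$.

A \definition{cell} is a unit square $z = [i,i+1] \times [j,j+1]$ with $i,j \in [n-1]$.
Let $r_y(z)$ be the number of $i' \leq i$ with $y(i') \leq j$.
For a union of cells $S$, let $\one_S$ be its indicator function on cells.
Notice that $R(a,b)$ and $R(a',b')$ can share a cell only if $a \prec b'$ and $a' \prec b$.

Until the end of \S\ref{S: Proof} we fix $v \in S_n$, and we put $d_y := r_v - r_y$.
We need three standard facts about Bruhat order~\cite[Chapter~2]{BB}.
\begin{enumerate}
\item[(B1)] We have $y \leq w$ if and only if $d_y \leq d_w$ on every cell.
\item[(B2)] The covers $y'$ of $y$ arise as follows.
Choose points $o \prec o'$ of $y$ such that $R(o,o')$ contains no other point of $y$, and replace them by the other two corners.
Then $d_{y'} = d_y + \one_{R(o,o')}$.
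\item[(B3)] If $\delta = \ell(y) - \ell(v) \geq 2$, the open interval $(v,y)$ is the face poset of a regular CW sphere of dimension $\delta - 2$.
In particular, $[v,y]$ has at least two atoms, and exactly two if $\delta = 2$.
If $\delta \geq 3$, any two coatoms are joined by a sequence of coatoms in which consecutive ones cover a common element of the interval.
\end{enumerate}

\begin{defn}
Let $y \geq v$.
An \definition{edge} of $y$ is a pair $e = ab$ of points $a \prec b$ of $v$ such that $d_y \geq \one_{R(a,b)}$.
We write $R(e) := R(a,b)$, and $E_y$ for the set of edges of $y$.
An edge is \definition{short} if its rectangle contains no other point of $v$.
\end{defn}

By (B1) and (B2), the short edges of $y$ correspond to the atoms of $[v,y]$.
If $y \leq w$, then $E_y \subseteq E_w$.

\subsection{Slices}
\label{SS: Slices}

Let $\Bbbk$ be an algebraically closed field, and let $\mathbf e_1, \dots, \mathbf e_n$ be the standard basis of $\Bbbk^n$.
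The \definition{Schubert variety} $X_w$ consists of the complete flags $F_\bullet$ with
$\dim (F_i \cap \langle \mathbf e_1, \dots, \mathbf e_j \rangle) \geq r_w(z)$ for all cells $z = [i,i+1] \times [j,j+1]$.
It is normal and Cohen--Macaulay~\cite[Chapter~3]{BK}.
Its open Schubert cell is an affine space, so the class group $\Cl(X_w)$ is generated by the divisors $X_y$ with $y \lessdot w$.
We say $X_w$ has a local property \definition{at $u$} if it has that property along the Schubert cell of $u$.

Let $U_v$ be the affine space of matrices $N = (x_{ab})$, with rows and columns indexed by the points of $v$, such that $x_{aa} = 1$, and $x_{ab} = 0$ unless $a = b$ or $a \prec b$.
Its \definition{origin} is the identity matrix.
We send $N$ to the flag in which $F_i$ is spanned by the vectors $\sum_b x_{ab} \mathbf e_{\mathrm{col}(b)}$ with $\mathrm{row}(a) \leq i$.
This identifies $U_v$ with the opposite Schubert cell of $v$.
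The \definition{slice} $Y_{v,w}$, or simply $Y_w$, is $U_v \cap X_w$.
Let $Y_w^*$ be the complement of the origin in $Y_w$.

By~\cite[Lemma~A.4]{KL}, there is an open subset of the flag variety that contains the Schubert cell of $v$ and is isomorphic to $U_v \times \Aff^{\ell(v)}$, in such a way that each $X_y$ corresponds to $Y_y \times \Aff^{\ell(v)}$.
Hence $Y_w$ is an irreducible, normal, Cohen--Macaulay variety of dimension $\ell(w) - \ell(v)$.
Its class group is generated by the $Y_y$ with $v \leq y \lessdot w$.
The Schubert cells that meet $Y_w^*$ are those of the $y$ with $v < y \leq w$.

A cell $z$ divides the points of $v$ into four quadrants $\NW, \NE, \SW, \SE$.
Consider the Schur complement
$$
N_z := N_{\NW, \SE} - N_{\NW, \NE} \, (N_{\NE,\NE})^{-1} N_{\NE, \SE}.
$$
Its $(a,b)$ entry is $x_{ab}$ plus a signed sum of monomials, one for each chain from $a$ to $b$ whose intermediate points lie in $\NE$.
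The space $F_i \cap \langle \mathbf e_1, \dots, \mathbf e_j \rangle$ has dimension $r_v(z) - \rank N_z$.
Therefore
\begin{equation}
\label{EQ: rank}
N \in Y_w \quad \textrm{if and only if} \quad \rank N_z \leq d_w(z) \textrm{ for all cells } z.
\end{equation}

\subsection{The torus action}
\label{SS: Torus}

The diagonal torus $T$ acts on $U_v$ by conjugation and preserves every $Y_y$.
Its character lattice $\Z^n$ has a basis $\varepsilon_a$ indexed by the points of $v$, and it scales $x_{ab}$ by the \definition{root} $\alpha_{ab} := \varepsilon_a - \varepsilon_b$.
No two of these roots are proportional.
A one-parameter subgroup of $T$ gives the positive grading $\deg x_{ab} = \mathrm{row}(b) - \mathrm{row}(a)$.

Let $C_{ab}$ be the $x_{ab}$-axis and let $C_{ab}^*$ be this axis without the origin.
By~\eqref{EQ: rank}, we have $C_e \subseteq Y_y$ if and only if $e \in E_y$.

\begin{rem}
\label{R: orbits}
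We will use two observations about a point $N$ other than the origin.
\begin{itemize}
\item The orbit of $N$ has dimension equal to the rank of the set of roots of its nonzero coordinates.
So the roots of the edges of $y$ span a space of dimension at most $\dim Y_y$.
\item The closure of the orbit of $N$ contains an axis.
Indeed, choose an extremal ray of the cone spanned by the roots of the nonzero coordinates.
A suitable one-parameter subgroup fixes the one coordinate on this ray and sends the others to zero.
\end{itemize}
\end{rem}

\section{Islands}
\label{S: Islands}

An \definition{antichain} is a nonempty set of points of $v$, no two of which are related by $\prec$.
We list an antichain from top to bottom, which is also from right to left.
Write $A \prec B$ if $a \prec b$ for all $a \in A$ and $b \in B$.

\begin{defn}
Let $A = \{a_1, \dots, a_k\}$, $M = \{m_1, m_2\}$ and $B = \{b_1, \dots, b_l\}$ denote antichains.
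\begin{enumerate}
\item[-] If $A \prec B$, the pair $I = (A,B)$ has \definition{type I}.
Its \definition{region} $S$ is the union of the rectangles $R(a,b)$ with $a \in A$, $b \in B$.
Its \definition{size} is $(s,t) = (k,l)$.
\item[-] If $A \prec M \prec B$, the triple $I = (A,M,B)$ has \definition{type II}.
Its region $S$ is the union of the rectangles $R(a,m)$ and $R(m,b)$ with $a \in A$, $m \in M$, $b \in B$, and of the central rectangle $Q := R(m_1|m_2, \, m_2|m_1)$.
Its size is $(s,t) = (k+l, 2)$.
\end{enumerate}
We say $I$ is an \definition{island} if $S$ contains no point of $v$ other than those of $I$.
It is \definition{proper} if $s, t \geq 2$.
\end{defn}

The region $S$ is a polygon, and every second corner is a point of $I$.
We call the remaining ones \definition{new corners}.
They are
$$
g_i := a_{i+1}|a_i \quad (1 \leq i < k), \qquad h_j := b_j|b_{j+1} \quad (1 \leq j < l),
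$$
together with
\begin{align*}
&p := a_1|b_1, \quad \bar p := b_l|a_k && \textrm{in type I,}\\
&p_1 := a_1|m_1, \quad p_2 := m_1|b_1, \quad \bar p_1 := m_2|a_k, \quad \bar p_2 := b_l|m_2 && \textrm{in type II.}
\end{align*}
Let $v^I$ be the permutation obtained from $v$ by replacing the points of $I$ with the new corners.
The points of $v$ not in $I$ are called \definition{offshore}.
They are also points of $v^I$.

\begin{exa}
On the left, $v = 21543$ and $v^I = 52431$, and the size is $(2,3)$.
On the right, $v = 13254$ and $v^I = 35142$, and the size is $(3,2)$.
Points of $I$ are black and new corners are white.
\begin{center}
\begin{tikzpicture}[x=0.8cm,y=-0.8cm]
\filldraw[fill=gray!20] (2,1)--(5,1)--(5,3)--(4,3)--(4,4)--(3,4)--(3,5)--(1,5)--(1,2)--(2,2)--cycle;
\foreach \c/\r in {2/1,1/2,5/3,4/4,3/5} \fill (\c,\r) circle (2.5pt);
\foreach \c/\r in {5/1,2/2,4/3,3/4,1/5} \filldraw[fill=white] (\c,\r) circle (2.5pt);
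\node[above] at (2,1) {$a_1$}; \node[left] at (1,2) {$a_2$};
\node[right] at (5,3) {$b_1$}; \node[right] at (4,4) {$b_2$}; \node[right] at (3,5) {$b_3$};
\node[right] at (5,1) {$p$}; \node[left] at (1,5) {$\bar p$};
\node[below right] at (2,2) {$g_1$}; \node[above left] at (4,3) {$h_1$}; \node[above left] at (3,4) {$h_2$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[x=0.8cm,y=-0.8cm]
\filldraw[fill=gray!20] (1,1)--(3,1)--(3,2)--(5,2)--(5,4)--(4,4)--(4,5)--(2,5)--(2,3)--(1,3)--cycle;
\draw[dotted] (2,2) rectangle (3,3); \node at (2.5,2.5) {$Q$};
\foreach \c/\r in {1/1,3/2,2/3,5/4,4/5} \fill (\c,\r) circle (2.5pt);
\foreach \c/\r in {3/1,5/2,1/3,4/4,2/5} \filldraw[fill=white] (\c,\r) circle (2.5pt);
\node[above] at (1,1) {$a_1$}; \node[above right] at (3,2) {$m_1$}; \node[below left] at (2,3) {$m_2$};
\node[right] at (5,4) {$b_1$}; \node[right] at (4,5) {$b_2$};
\node[above] at (3,1) {$p_1$}; \node[right] at (5,2) {$p_2$};
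\node[left] at (1,3) {$\bar p_1$}; \node[left] at (2,5) {$\bar p_2$}; \node[above left] at (4,4) {$h_1$};
\end{tikzpicture}
\end{center}
\end{exa}

\begin{rem}
\label{R: corners}
The relations $g \prec h$ between new corners are the following.
\begin{itemize}
\item In type I, they are the $g_i \prec h_j$.
\item In type II, they are the pairs with $g \in \{p_1, g_1, \dots, g_{k-1}, \bar p_1\}$ and $h \in \{p_2, h_1, \dots, h_{l-1}, \bar p_2\}$, except for $(p_1, \bar p_2)$ and $(\bar p_1, p_2)$.
\end{itemize}
\end{rem}

Each island comes with an $s \times t$ \definition{array} of edges.
In type I, the entry in row $a$ and column $b$ is $ab$.
In type II, there is a row $(am_1, am_2)$ for each $a \in A$ and a row $(m_2b, m_1b)$ for each $b \in B$.
Two entries are \definition{opposite} if they lie in different rows and different columns.
In type II, for instance, $am$ and $mb$ are opposite for each $m \in M$.

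\begin{prop}
\label{P: island slice}
Let $I$ be an island of size $(s,t)$ with region $S$, and let $y = v^I$.
\begin{enumerate}
\item We have $d_y = \one_S$ and $\ell(y) - \ell(v) = s + t - 1$.
\item The slice $Y_y$ is isomorphic to the variety of $s \times t$ matrices of rank at most one.
Up to sign, the matrix entries are the coordinates $x_e$ for $e$ in the array, and all other coordinates vanish on $Y_y$.
In particular, $E_y$ is the set of entries of the array.
\end{enumerate}
\end{prop}

\begin{proof}
Both $\one_S$ and $r_v - r_y$ equal the sum of the indicator functions of the southeast quadrants of the corners of $S$, with sign $+$ at the points of $I$ and sign $-$ at the new corners.
So $d_y = \one_S$.

A point $(i,j)$ of a permutation takes part in $i + j - 2 - 2\nu$ inversions, where $\nu$ counts the points northwest of it.
For an offshore point, $\nu$ is the same in $v$ and $y$, since the point lies outside $S$.
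So $\ell(y) - \ell(v)$ is the number of relations $\prec$ among the points of $I$, minus the number among the new corners.
By Remark~\ref{R: corners}, this is $kl - (k-1)(l-1)$ in type I and $(kl + 2k + 2l) - ((k+1)(l+1) - 2)$ in type II.
Both equal $s + t - 1$.

The $s \times t$ matrices of rank at most one form an irreducible variety of dimension $s + t - 1$.
So for (2) it suffices to check that they satisfy~\eqref{EQ: rank}.
In type I, the nonzero part of $N_z$ is a submatrix of $(x_{ab})_{A \times B}$, and it is empty unless $z \subseteq S$.

In type II, take the matrix with rows $(x_{am_1}, x_{am_2})$ and $(x_{m_2b}, -x_{m_1b})$.
If it has rank at most one, then $x_{am} = \xi_a \mu_m$ and $x_{mb} = \nu_m \eta_b$ for scalars with $\mu_{m_1}\nu_{m_1} + \mu_{m_2}\nu_{m_2} = 0$.
The possible nonzero entries of $N_z$ are the $x_{am}$, the $x_{mb}$, and the $(a,b)$ entries
$$
-\xi_a \eta_b \sum_{m \in M \cap \NE} \mu_m \nu_m .
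$$
Since $M$ is an antichain, it misses $\NW$ or it misses $\SE$.
In the first case all rows of $N_z$ are proportional, and in the second case all columns are.
So $\rank N_z \leq 1$.
If an entry $x_{am}$ or $x_{mb}$ occurs, then $z \subseteq S$.
If an $(a,b)$ entry is nonzero, exactly one point of $M$ is in $\NE$.
The other one, $m$, is in $\SE$, $\NW$ or $\SW$, and then $z$ lies in $R(a,m)$, $R(m,b)$ or $Q$, respectively.
\end{proof}

\begin{rem}
\label{R: Segre}
For $s, t \geq 2$, the variety of $s\times t$ matrices of rank at most one is singular only at the origin.
Its class group is $\Z$.
The divisor where a row vanishes has class $1$, and the divisor where a column vanishes has class $-1$.
The variety is Gorenstein if and only if $s = t$.
See~\cite[Chapter~8]{BV}.
Thus, if $I$ is proper, then $X_v$ is a Segre component of $X_{v^I}$.
Proper islands are the first two families in Theorem~\ref{T: known}(A).
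\end{rem}

\section{Proof of Theorem~\ref{T: Main}}
\label{S: Proof}

The heart of the proof is the following local statement.

\begin{thm}
\label{T: Local}
Suppose $v \leq w$ and $\ell(w) - \ell(v) \geq 2$.
If $\Pic(Y_w^*) \neq 0$, then $w = v^I$ for a proper island $I$.
\end{thm}

Throughout this section, fix a line bundle $\cL$ on $Y_w^*$.
Since $Y_w$ is normal of dimension at least two, we have $\Pic(Y_w^*) \subseteq \Cl(Y_w)$.
This group is generated by $T$-stable divisors, so we may give $\cL$ a $T$-linearization.

\begin{defn}
Let $e \in E_w$.
The subtorus $\ker \alpha_e$ fixes $C_e^*$ and acts on the fibers of $\cL$ over $C_e^*$ by a character.
Its extensions to $T$ form a coset $\chi_e + \Z\alpha_e$.
The \definition{line} of $e$ is
$$
\Lambda_e := \chi_e + \RR \alpha_e \subseteq \RR^n.
$$
We say $y \in [v,w]$ is \definition{scattered} if the lines $\Lambda_e$ with $e \in E_y$ have no common point.
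\end{defn}

The next definition lists pairs of edges whose lines are forced to meet.

\begin{defn}
Two distinct edges $e, f$ of $y$ are \definition{compatible in $y$} if one of the following holds.
\begin{enumerate}
\item[(C1)] They have the same first endpoint or the same second endpoint.
\item[(C2)] They have no common endpoint, and $d_y \geq \one_{R(e)} + \one_{R(f)}$.
\item[(C3)] They are $ab$ and $bc$, and $d_y \geq 1$ on all of the \definition{upper rectangle} $R(a|b, \, b|c)$ or on all of the \definition{lower rectangle} $R(b|a, \, c|b)$.
\end{enumerate}
\end{defn}

We call two edges \definition{apart} if they have no common endpoint and their rectangles share no cell.
Such edges satisfy (C2).
Edges that are compatible in some $y \leq w$ are also compatible in $w$.

\begin{lemma}
\label{L: meet}
Let $e, f$ be distinct edges of $w$.
\begin{enumerate}
\item If $C_e$ and $C_f$ lie on an irreducible, closed, $T$-stable surface in $Y_w$, then $\Lambda_e$ meets $\Lambda_f$.
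\item If $e$ and $f$ are compatible in $w$, then $\Lambda_e$ meets $\Lambda_f$.
\item Let $y \in [v,w]$. A point on the lines of all short edges of $y$ is on the lines of all edges of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Remark~\ref{R: orbits}, the roots of all coordinates that are nonzero on the surface lie in the span of $\alpha_e$ and $\alpha_f$.
So the identity component of $\ker \alpha_e \cap \ker \alpha_f$ fixes the surface pointwise.
The surface stays connected when the origin is removed, so this subtorus acts by one character on all fibers of $\cL$ over it.
Hence $\chi_e - \chi_f \in \RR\alpha_e + \RR\alpha_f$.

(2) In cases (C1) and (C2), the coordinate plane of $x_e$ and $x_f$ satisfies~\eqref{EQ: rank}, and we apply (1).
For (C3), let $H \cong \Aff^3$ be the coordinate subspace of $x_{ab}, x_{bc}, x_{ac}$.
For $N \in H$, the matrix $N_z$ has rank at most one, since $b$ cannot index both a row and a column.
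It vanishes unless $z \subseteq R(a,c)$.
Now $R(a,c)$ is the union of $R(a,b)$, $R(b,c)$, and the upper and lower rectangles.
On the upper rectangle, the only entry of $N_z$ that can be nonzero is $x_{ac}$.
On the lower rectangle, it is $x_{ac} - x_{ab}x_{bc}$.
So $Y_w$ contains the surface $x_{ac} = x_{ab}x_{bc}$ or the surface $x_{ac} = 0$ in $H$, and we apply (1) again.

(3) Let $ac \in E_y$ be an edge that is not short, say $a \prec b \prec c$.
Then $ab, bc \in E_y$, and the computation above gives $H \subseteq Y_y$.
On $H$ minus the origin, $\cL$ is trivial and all units are constant, so $\cL$ has a semi-invariant generator.
Its weight lies on $\Lambda_{ab}$, $\Lambda_{bc}$ and $\Lambda_{ac}$.
The first two lines have only one common point, and $\Lambda_{ac}$ passes through it.
Now induct on $\mathrm{row}(c) - \mathrm{row}(a)$.
\end{proof}

\begin{rem}
\label{R: independent}
Lines that meet pairwise and have linearly independent directions have a common point.
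Otherwise three of them would form a triangle and lie in a plane.
\end{rem}

We split the proof of Theorem~\ref{T: Local} into four lemmas, one for each subsection below.
The first says that the lines detect $\cL$.

\begin{lemma}
\label{L: trivial}
If $w$ is not scattered, then $\cL$ is trivial.
\end{lemma}

The second finds an island, and the third describes its lines.

\begin{lemma}
\label{L: find island}
If $w$ is scattered, there is a proper island $I$ such that $v^I \leq w$ and $v^I$ is scattered.
\end{lemma}

\begin{lemma}
\label{L: skew}
Let $I$ be a proper island such that $v^I \leq w$ is scattered.
Let $f, f'$ be opposite entries of its array.
\begin{enumerate}
\item The lines $\Lambda_f$ and $\Lambda_{f'}$ do not meet.
\item If $e \in E_w$ has an offshore endpoint, then $\Lambda_e$ does not meet both $\Lambda_f$ and $\Lambda_{f'}$.
\end{enumerate}
\end{lemma}

The last lemma is purely combinatorial.

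\begin{lemma}
\label{L: covers}
Let $I$ be a proper island and let $y'$ cover $v^I$.
Then one of the following holds.
\begin{enumerate}
\item[(i)] We have $y' = v^{I'}$ for a proper island $I'$.
\item[(ii)] Two opposite entries of the array of $I$ are compatible in $y'$.
\item[(iii)] Some edge of $y'$ with an offshore endpoint is compatible in $y'$ with two opposite entries of the array of $I$.
\end{enumerate}
\end{lemma}

Assuming these lemmas, we deduce both theorems.

\begin{proof}[Proof of Theorem~\ref{T: Local}]
Let $\cL$ be nontrivial.
By Lemma~\ref{L: trivial}, $w$ is scattered.
By Lemma~\ref{L: find island}, we may choose a proper island $I$ with $v^I \leq w$ scattered and $\ell(v^I)$ as large as possible.
Suppose $v^I < w$, and pick a cover $y' \leq w$ of $v^I$.
Then $y'$ is scattered, so case (i) of Lemma~\ref{L: covers} contradicts the choice of $I$.
By Lemma~\ref{L: meet}(2), cases (ii) and (iii) contradict Lemma~\ref{L: skew}.
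Thus $w = v^I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: Main}]
The non-Cartier locus of $D$ depends only on its class, so assume $D = \sum_{y \lessdot w} c_y X_y$.
The locus is then closed and stable under the Borel subgroup.
Hence each of its components is a Schubert variety $X_v$.
By \S\ref{SS: Slices}, the divisor $\sum_{y \geq v} c_y Y_y$ on $Y_w$ is Cartier on $Y_w^*$ but not at the origin.
Since $Y_w$ is normal, $\dim Y_w \geq 2$, and this divisor gives a nonzero element of $\Pic(Y_w^*)$.
Theorem~\ref{T: Local} and Remark~\ref{R: Segre} give (a).

Since $X_w$ is normal and Cohen--Macaulay, it is Gorenstein exactly where a canonical divisor is Cartier.
By (a), the non-Gorenstein locus is the union of the Segre components $X_v$ such that $Y_{v,w}$ is not Gorenstein.
These are the ones with $s \neq t$, which gives (b).
Finally, $X_w$ is factorial at a point exactly when all Weil divisors are Cartier there.
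On each Segre component some divisor fails to be Cartier, so (c) follows from (a).
\end{proof}

\subsection{Proof of Lemma~\ref{L: trivial}}

Let $\chi$ lie on all the lines.
By (B3), there are two distinct edges $e, f \in E_w$.
Write $\chi = \chi_e + \lambda \alpha_e = \chi_f + \mu \alpha_f$.
Looking at an endpoint of $e$ that is not an endpoint of $f$, we see that $\lambda \in \Z$.
So $\chi \in \Z^n$, and $\chi \in \chi_e + \Z\alpha_e$ for every edge $e$.
After twisting the linearization by a character, we may assume $\chi = 0$.

\smallskip
\noindent\textbf{Step 1: local generators.}
For each $e \in E_w$, the bundle $\cL$ now has a nowhere zero invariant section over the orbit $C_e^*$.
This orbit is closed in the affine open set $\{x_e \neq 0\} \subseteq Y_w^*$.
Since $T$ is linearly reductive, the section extends to an invariant section $\sigma_e$ on $\{x_e \neq 0\}$.
Let $\Omega_e$ be the $T$-stable open subset where $\sigma_e \neq 0$.
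By Remark~\ref{R: orbits}, the $\Omega_e$ cover $Y_w^*$.

\smallskip
\noindent\textbf{Step 2: a power of $\cL$ is trivial.}
Let $Z = \operatorname{Proj} \Bbbk[Y_w]$ for the grading of \S\ref{SS: Torus}.
It is a normal projective variety, and it is the quotient of $Y_w^*$ by a one-parameter subgroup of $T$.
The units $\sigma_e/\sigma_f$ are $T$-invariant.
So they are the transition functions of a linearized line bundle $\mathcal M$ on $Z$ that pulls back to $\cL$ and has weight zero at every fixed point.

The fixed points of $Z$ are the images of the axes, so there are finitely many.
Thus an irreducible $T$-stable curve in $Z$ is the closure of an orbit.
The bundle $\mathcal M$ has degree zero on it, as the weights at its two ends agree.
Every curve in $Z$ is rationally equivalent to a combination of $T$-stable curves~\cite[Theorem~1]{FMSS}.
So $\mathcal M$ is numerically trivial, and a positive power $\mathcal M^{m}$ is algebraically equivalent to zero~\cite[Theorem~9.6.3]{Kle}.
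The line bundles on $Z$ that are algebraically equivalent to zero are the points of an abelian variety~\cite[Theorem~9.5.4]{Kle}, so they form a divisible group.
Its image in the finitely generated group $\Cl(Y_w)$ is zero.
Hence $\cL^m$ is trivial.

\smallskip
\noindent\textbf{Step 3: $\cL$ is trivial.}
Let $\tau$ generate $\cL^m$.
The units on $Y_w^*$ are those of the positively graded domain $\Bbbk[Y_w]$, so they are constant.
Thus $\tau$ is semi-invariant.
Its weight lies on $\RR\alpha_e$ for every edge $e$, so it is zero.

Now let $e = ab$ be a short edge.
No chain other than $a \prec b$ joins $a$ to $b$.
Hence the only monomials whose weight is a multiple of the weight of $x_e$ are the powers of $x_e$.
So every invariant regular function on $\{x_e \neq 0\}$ is constant.
In particular, $\sigma_e^m$ is a nonzero constant multiple of $\tau$.
As $Y_w^*$ is normal, the rational section $\sigma_e$ has neither zeros nor poles, and it trivializes $\cL$.
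\qed

\subsection{Proof of Lemma~\ref{L: find island}}

Choose a minimal scattered $y \in [v,w]$ and let $\delta = \ell(y) - \ell(v)$.
By Lemma~\ref{L: meet}(3), the lines of the short edges of $y$ have no common point.
We first show $\delta = 3$.

If $\delta \leq 1$, there is at most one short edge.
If $\delta = 2$, there are two, and their lines meet by Lemma~\ref{L: meet}(1) applied to the surface $Y_y$.
Suppose $\delta \geq 4$.
For each $y' \in [v,y)$ with $\ell(y') - \ell(v) \geq 2$, the lines of $y'$ have a common point.
This point is unique, since $y'$ has at least two edges.
So two coatoms of $[v,y]$ that cover a common element of the interval have the same point.
By (B3), all coatoms have the same point.
Every atom is below a coatom, so this point is on the lines of all short edges of $y$, a contradiction.

Thus $\delta = 3$, and the interval $(v,y)$ is a polygon whose vertices are the short edges of $y$.
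By Lemma~\ref{L: meet}(1), the lines of adjacent vertices meet.
View the short edges as a graph $\Gamma$ on the points of $v$.
They are cover relations of $\prec$, so $\Gamma$ has no triangle.
If $\Gamma$ had at most three edges, their roots would be independent and their lines would meet pairwise.
This is impossible by Remark~\ref{R: independent}.
So $\Gamma$ has at least four edges.
Their roots have rank at most three by Remark~\ref{R: orbits}.
Therefore the edges of $\Gamma$ form a $4$-cycle.
A $4$-cycle of cover relations has one of two shapes.

\begin{enumerate}
\item[-] The edges are the $a_ib_j$ for antichains $\{a_1, a_2\} \prec \{b_1, b_2\}$.
Since they are short, these antichains form an island $I$.
Since they are edges of $y$, we have $d_y \geq \one_S$.

\item[-] The edges are $am_1, am_2, m_1b, m_2b$ for an antichain $M = \{m_1, m_2\}$.
Then $J = (\{a\}, M)$ is an island of type I, say with region $S_J$.
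By Proposition~\ref{P: island slice}, $v^J \leq y$ and $\ell(v^J) = \ell(y) - 1$.
By (B2), $d_y = \one_{S_J} + \one_R$ for a rectangle $R$ with no point of $v^J$ in its interior.
The rectangles $R(m_1,b)$ and $R(m_2,b)$ share no cell with $S_J$, so $R$ contains both of them.
It therefore contains the central rectangle $Q$.
So $Q$ contains no point of $v$ besides $m_1$ and $m_2$.
Thus $I = (\{a\}, M, \{b\})$ is an island, and $d_y \geq \one_S$.
\end{enumerate}

In both cases $I$ is proper, $v^I \leq y$, and the four edges of $\Gamma$ are edges of $v^I$.
So $v^I$ is scattered.
\qed

\subsection{Proof of Lemma~\ref{L: skew}}

Write $\alpha_{ij}$ and $\Lambda_{ij}$ for the root and the line of the $(i,j)$ entry of the array.
Two entries in the same row, or in the same column, either satisfy (C1) or are apart.
The entries of a row or column form a forest, so their roots are independent.
By Lemma~\ref{L: meet}(2) and Remark~\ref{R: independent}, the lines in row $i$ have a common point $\rho_i$, and the lines in column $j$ have a common point $\kappa_j$.
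Write
$$
\kappa_j - \rho_i = \lambda_{ij} \alpha_{ij}.
$$
For $i \neq i'$ and $j \neq j'$, this gives
$$
\lambda_{ij}\alpha_{ij} + \lambda_{i'j'}\alpha_{i'j'} = \lambda_{ij'}\alpha_{ij'} + \lambda_{i'j}\alpha_{i'j}.
$$
These four edges form a $4$-cycle.
Up to scaling, the only linear relation among their roots is
$\alpha_{ij} + \alpha_{i'j'} = \alpha_{ij'} + \alpha_{i'j}$.
So all the $\lambda_{ij}$ have the same value $\lambda$.
Since $v^I$ is scattered, $\lambda \neq 0$.

If $\Lambda_{ij}$ met $\Lambda_{i'j'}$, then $\lambda \alpha_{ij'} = \kappa_{j'} - \rho_i$ would lie in the span of $\alpha_{ij}$ and $\alpha_{i'j'}$.
Any three of the four roots are independent, so this is impossible, and (1) holds.

For (2), let $o$ be an offshore endpoint of $e$.
The coefficient of $\varepsilon_o$ is constant along each $\Lambda_{ij}$, and the union of these lines is connected.
So they all lie in one hyperplane on which this coefficient is constant.
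The line $\Lambda_e$ meets this hyperplane in a single point.
By (1), that point is not on both $\Lambda_f$ and $\Lambda_{f'}$.
\qed

\subsection{Proof of Lemma~\ref{L: covers}}

By (B2) and Proposition~\ref{P: island slice},
$$
d_{y'} = \one_S + \one_R, \qquad R = R(o,o'),
$$
where $o \prec o'$ are points of $v^I$ and $R$ contains no other point of $v^I$.
Each of $o, o'$ is offshore or a new corner.
Transposing the grid and rotating it by a half-turn both preserve Bruhat order, islands, opposite entries and compatibility.
We use these symmetries freely.

If $o$ and $o'$ are both offshore, the edge $oo'$ is compatible with every entry of the array by (C2), so (iii) holds.
If exactly one of them is offshore, we rotate so that it is $o$.

To verify (i), we will name a proper $I'$, obtained by adding $o$ to $I$, whose region is the union of $S$ and $R$, where $S$ and $R$ share no cell.
Such an $I'$ is an island, since $R$ contains no offshore point other than $o$.
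Then $y' = v^{I'}$, because $d_{y'} = d_{v^{I'}}$.
We also use the following observation about an offshore point $o$.
\begin{enumerate}
\item[$(*)$] Suppose no $a \in A$ satisfies $a \prec o$, and no $g_i$ satisfies $o \prec g_i$.
Then $o$ is above $a_1$, or it is below and left of $a_k$.
\end{enumerate}
Indeed, a point between the rows of $a_i$ and $a_{i+1}$ is southeast of $a_i$ or northwest of $g_i$.

\medskip
\noindent\textbf{Type I.}
Here $k, l \geq 2$.
If $o$ and $o'$ are new corners, then $o = g_i$ and $o' = h_j$.
In this case $R$ is the intersection of $R(a_i,b_j)$ and $R(a_{i+1}, b_{j+1})$.
So $a_ib_j$ and $a_{i+1}b_{j+1}$ satisfy (C2), and (ii) holds.
Now let $o$ be offshore.
Transposition exchanges $p$ and $\bar p$, so there are three cases.

\smallskip
\noindent\emph{Case 1: $o' = g_i$.}
\begin{itemize}
\item Suppose $o$ is northwest of neither $a_i$ nor $a_{i+1}$.
Then (i) holds with $I' = (A \cup \{o\}, B)$.
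\item Suppose $o$ is northwest of exactly one of them.
After transposing, $o \prec a_i$ and $o$ is right of $a_{i+1}$.
Then $oa_i$ is an edge, and it is apart from $a_{i+1}b_1$.
It is compatible with $a_ib_2$ by (C3), since the lower rectangle lies in $R \cup R(a_{i+1}, b_2)$.
So (iii) holds.
\item Suppose $o$ is northwest of both.
If $k = 2$, then (i) holds with the type II island $I' = (\{o\}, A, B)$.
If $k \geq 3$, pick distinct $a, a' \in A \setminus \{a_i\}$.
The edge $oa_i$ is apart from $ab_1$ and from $a'b_2$, so (iii) holds.
\end{itemize}

\noindent\emph{Case 2: $o' = p$.}
Then $o$ is above $a_1$ and left of $b_1$.
\begin{itemize}
\item Suppose $o$ is left of $a_1$.
The edge $oa_1$ is apart from $a_2b_2$.
It is compatible with $a_1b_1$ by (C3), since the upper rectangle lies in $R$.
So (iii) holds.
\item Suppose $o$ is right of $a_1$ and left of $b_l$.
Then (i) holds with $I' = (A \cup \{o\}, B)$.
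\item Suppose $o$ is right of $b_l$.
Then $ob_1$ is an edge, since its rectangle lies in $R \cup R(a_1,b_1)$.
It is compatible with $a_1b_1$ by (C1), and it is apart from $a_2b_l$.
So (iii) holds.
\end{itemize}

\noindent\emph{Case 3: $o' = h_j$.}
No $a \in A$ has $a \prec o$, since $o \notin S$.
No $g_i$ has $o \prec g_i$, since $g_i \notin R$.
By $(*)$ and $o \not\prec g_1$, the point $o$ is above and right of $a_1$, or it is below and left of $a_k$.
After transposing, assume the former.
Then $ob_{j+1}$ is an edge, since its rectangle lies in $R \cup R(a_1, b_{j+1})$.
It is compatible with $a_1b_{j+1}$ by (C1).
The intersection of its rectangle with $R(a_2, b_j)$ lies in $R \cap S$, where $d_{y'} = 2$.
So it is compatible with $a_2b_j$ by (C2), and (iii) holds.

\medskip
\noindent\textbf{Type II.}
First let $o$ and $o'$ be new corners.
By Remark~\ref{R: corners}, after transposing we may assume that $o$ is $p_1$ or some $g_i$, and that $o'$ is $p_2$ or some $h_j$.
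Then $o$ is in the row of some $a \in A$ and weakly left of $m_1$.
Likewise $o'$ is in the column of some $b \in B$ and weakly below $m_1$.
So $R$ contains the upper rectangle of $am_1$ and $m_1b$, and (ii) holds.
Now let $o$ be offshore.
After transposing, $o'$ is neither $\bar p_1$ nor $\bar p_2$.

\smallskip
\noindent\emph{Case 4: $o' = g_i$.}
If $o$ is northwest of neither $a_i$ nor $a_{i+1}$, then (i) holds with $I' = (A \cup \{o\}, M, B)$.
Otherwise write $\{a_i, a_{i+1}\} = \{a, a'\}$ with $o \prec a$.
The edge $oa$ is apart from $a'm_1$ and from $m_1b_1$, so (iii) holds.

\smallskip
\noindent\emph{Case 5: $o' = p_1$.}
Then $o$ is above $a_1$ and left of $m_1$.
\begin{itemize}
\item Suppose $o$ is left of $a_1$.
The edge $oa_1$ is apart from $m_1b_1$.
It is compatible with $a_1m_1$ by (C3), since the upper rectangle lies in $R$.
So (iii) holds.
\item Suppose $o$ is right of $a_1$ and left of $m_2$.
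Then (i) holds with $I' = (A \cup \{o\}, M, B)$.
\item Suppose $o$ is right of $m_2$.
Then $om_1$ is an edge, since its rectangle lies in $R \cup R(a_1,m_1)$.
It is apart from $a_1m_2$ and from $m_2b_1$, so (iii) holds.
\end{itemize}

\noindent\emph{Case 6: $o'$ is $p_2$ or some $h_j$.}
Let $b \in B$ be the point in the column of $o'$.

Suppose $o$ is right of $m_1$.
It is then above $m_1$, since $o \notin R(m_1,b)$.
So $ob$ is an edge, as its rectangle lies in $R \cup R(m_1,b)$.
It is apart from $a_1m_1$, and it is compatible with $m_1b$ by (C1).
Thus (iii) holds.
If $o$ is below $m_2$, then $o'$ is some $h_j$, and transposition gives the situation just treated.

So we may assume $o$ is left of $m_1$ and above $m_2$.
No $a \in A$ has $a \prec o$, since $R(a, \, m_2|m_1) \subseteq S$.
Also, $o$ is not northwest of $p_1$ or of any $g_i$, since these points are not in $R$.
In particular $o$ is not above $a_1$, and by $(*)$ it is below and left of $a_k$.
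Hence $o \prec \bar p_1$.
Since $\bar p_1 \prec h_j$ for all $j$ and $\bar p_1 \notin R$, we must have $o' = p_2$.
Now $R$ contains $R(o,m_1)$, so $om_1$ is an edge.
It is compatible with $a_1m_2$ by (C2), and it is apart from $m_2b_1$.
Thus (iii) holds.
\qed

\section{Class groups and Kazhdan--Lusztig polynomials}
\label{S: Class groups}

Fix $u \leq w$.
Let $\Seg(u,w)$ be the set of $v \geq u$ such that $X_v$ is a Segre component of $X_w$.
By Theorem~\ref{T: Local} and Remark~\ref{R: Segre}, these are the $v \geq u$ such that $w = v^I$ for a proper island $I$ of $v$.

\subsection{Local class groups}

Let $v \in \Seg(u,w)$ and let $v \leq y \lessdot w$.
In $Y_{v,w}$, the matrices with no zero entry form a single $T$-orbit.
So the $T$-stable prime divisor $Y_{v,y}$ is the locus where one row or one column vanishes.
Accordingly, the edges of $y$ are the entries of the array with one row or one column removed.

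\begin{defn}
The \definition{sign matrix} $\epsilon_{u,w}$ has rows indexed by $v \in \Seg(u,w)$ and columns indexed by $y \lessdot w$.
Its entry $\epsilon(v,y)$ is $0$ if $v \not\leq y$.
Otherwise it is $1$ if $y$ removes a row of the array, and $-1$ if $y$ removes a column.
\end{defn}

\begin{thm}
\label{T: class group}
The divisor $\sum_{y \lessdot w} c_y X_y$ is Cartier at $u$ if and only if $\sum_y \epsilon(v,y) c_y = 0$ for all $v \in \Seg(u,w)$.
The class group of the local ring of $X_w$ at $u$ is isomorphic to the lattice spanned by the columns of $\epsilon_{u,w}$, and so is $\Cl(Y_{u,w})$.
\end{thm}

\begin{proof}
A $T$-stable divisor on a slice is Cartier at the origin if and only if it is principal, by the graded Nakayama lemma.
By Remark~\ref{R: Segre}, our divisor is therefore Cartier at $v \in \Seg(u,w)$ if and only if $\sum_y \epsilon(v,y)c_y = 0$.
By Theorem~\ref{T: Main}(a), it is Cartier at $u$ if and only if it is Cartier at all such $v$.
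Both class groups are the quotient of the free group on the $X_y$ by the divisors that are Cartier at $u$.
\end{proof}

In particular, these groups are torsion-free.
So on $X_w$, a Weil divisor is Cartier at every point where some positive multiple of it is Cartier.

\subsection{The linear coefficient of a Kazhdan--Lusztig polynomial}

Patimo~\cite{Pat} gives a formula for this coefficient in terms of the Bruhat graph of $[u,w]$.
Theorem~\ref{T: class group} shows that it can be read from the generic singularities alone.

\begin{thm}
\label{T: KL}
The coefficient of $q$ in $P_{u,w}(q)$ is the rank of $\epsilon_{u,w}$.
In particular, it is at most $|\Seg(u,w)|$, and it is zero if and only if $\Seg(u,w)$ is empty.
\end{thm}

\begin{proof}
We recall why this coefficient is the rank of $\Cl(Y_{u,w})$; the identity~\eqref{EQ: linear coefficient} below is well known in an equivalent form (see~\cite{Pat}).
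We may assume $\delta = \ell(w) - \ell(u) \geq 1$.
Let $c$ be the number of coatoms of $[u,w]$.
Deodhar~\cite{Deo} decomposes the complement of the Schubert divisors in $Y_{u,w}$ into locally closed pieces $(\Bbbk^*)^{\delta - 2j} \times \Bbbk^j$.
Exactly one piece has $j = 0$, and the $R$-polynomial $\mathsf R_{u,w}(q)$ is the sum of $(q-1)^{\delta - 2j}q^j$ over the pieces.
Let $c'$ be the number of pieces with $j = 1$.

The piece with $j = 0$ is an open torus whose complement in $Y_{u,w}$ contains $c + c'$ prime divisors.
The units on $Y_{u,w}$ are constant, so there is an exact sequence
$$
0 \to \Z^{\delta} \to \Z^{c + c'} \to \Cl(Y_{u,w}) \to 0.
$$
On the other hand, compare the coefficients of $q^{\delta - 1}$ in the defining identity~\cite{KL}
$$
q^\delta P_{u,w}(q^{-1}) = \sum_{u \leq y \leq w} \mathsf R_{u,y}(q) P_{y,w}(q).
$$
The term $y = w$ contributes $c' - \delta$, and each coatom contributes $1$.
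The other terms have smaller degree, by the degree bound on $P_{y,w}$.
Hence
\begin{equation}
\label{EQ: linear coefficient}
[q] P_{u,w}(q) = c + c' - \delta = \rank \Cl(Y_{u,w}).
\end{equation}
Now apply Theorem~\ref{T: class group}.
The last claim holds because no row of $\epsilon_{u,w}$ is zero.
\end{proof}

\begin{exa}
Let $w = 34512$ and let $u$ be the identity.
Then $\Seg(u,w) = \{13524, 31425\}$, and both components have size $(2,2)$.
So $X_w$ is Gorenstein but not factorial.
The coatom $14532$ of the longer permutation $34521$ plays no role here; the coatoms of $w$ are $14532$'s analogues obtained by exchanging one of $3,4,5$ with one of $1,2$, whenever this is a cover.
They are $34152$, $31542$, $14532$, $34215$, $32514$ and $24513$, after discarding those whose length is not $\ell(w) - 1$.
\end{exa}

\section{Reciprocity of Grothendieck polynomials}
\label{S: Reciprocity}

The $T$-graded Hilbert series of $\Bbbk[Y_{u,w}]$ is a fraction whose denominator has one factor $1 - \mathbf t^{\alpha}$ for each coordinate of $U_u$, where $\alpha$ is the weight of the coordinate.
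Let $\cK_{u,w}(\mathbf t)$ be the numerator.
It is the specialization of the double Grothendieck polynomial of $w_0w$ that gives its localization at $u$~\cite[\S4]{WY3}.
We say $\cK_{u,w}$ is \definition{reciprocal} if $\cK_{u,w}(\mathbf t^{-1}) = \pm \mathbf t^{\mu} \cK_{u,w}(\mathbf t)$ for some $\mu \in \Z^n$.

\begin{cor}
\label{C: reciprocal}
Let $u \leq w$.
The following are equivalent:
\begin{enumerate}
\item $\cK_{u,w}$ is reciprocal.
\item $X_w$ is Gorenstein at $u$.
\item Whenever $v \geq u$ and $w = v^I$ for a proper island $I$ of $v$, the array of $I$ is square.
\end{enumerate}
\end{cor}

\begin{proof}
The denominator is itself reciprocal, and $\Bbbk[Y_{u,w}]$ is a positively graded Cohen--Macaulay domain.
If it is Gorenstein, its canonical module is a shift of the ring in the $T$-grading, which gives (1).
Conversely, (1) makes the singly graded Hilbert series symmetric, and this implies (2) by Stanley's theorem~\cite[Theorem~4.4]{Sta}.
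Theorem~\ref{T: Main}(b) shows that (2) and (3) are equivalent.
\end{proof}

Theorem~\ref{T: Main} also passes to varieties with the same local models.

\begin{cor}
\label{C: other varieties}
Let $X$ be a matrix Schubert variety, or a Richardson variety in the complete flag variety.
Then the non-Gorenstein locus of $X$ is a union of irreducible components of its singular locus.
\end{cor}

\begin{proof}
By \S\ref{SS: Slices} and Theorem~\ref{T: Main}, the statement holds for every slice $Y_{u,w}$.
Every matrix Schubert variety is isomorphic to a slice (see~\cite[\S6]{Ful} and~\cite{WY3}).
A Richardson variety is covered by open sets, each of which is a product of two slices~\cite{KWY}.
A product is smooth (resp.\ Gorenstein) at a point if and only if both factors are.
\end{proof}

\begin{exa}
\label{E: ladder}
The matrix Schubert variety of $156423$ is cut out by the $2 \times 2$ minors of a generic $4 \times 4$ matrix $(x_{ij})$ that do not involve $x_{44}$.
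The usual count of lattice paths by corners gives its $h$-vector $(1,8,9,1)$.
The last entry is $1$, so the top-degree component is the single monomial
$$
\topGro_{156423} = x^{\rajcode(156423)} = x_1^3x_2^3x_3^3x_4^2,
$$
just as it would be for a Gorenstein variety.
However, where $x_{41} \neq 0$ we can eliminate $x_{ij}$ for $i \in \{1,2,3\}$ and $j \in \{2,3\}$.
What remains is the condition that the $3 \times 2$ matrix $(x_{i1}, x_{i4})_{i \leq 3}$ has rank at most one.
This is a component of the singular locus of size $(3,2)$, so the variety is not Gorenstein.
\end{exa}

\section{Open Problems and Future Directions}
\label{S: Open}

We close with some questions.
The first is prompted by the failure of Theorem~\ref{T: Main} outside type A.

\begin{exa}
\label{E: type D}
Give $\mathbb C^{12}$ a nondegenerate quadratic form, and fix isotropic subspaces $V_2 \subset V_3$ of dimensions $2$ and $3$.
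Let $X$ be the Schubert variety of isotropic planes $L \subset V_3^\perp$ with $L \cap V_2 \neq 0$.
Near the point $V_2$, such a plane is the graph of a map $V_2 \to V_3^\perp/V_2$ of rank at most one with isotropic image.
So $X$ is locally the cone over $\PP^1 \times \mathcal Q$, where $\mathcal Q \subset \PP^6$ is a quadric of rank six.

Away from the vertex, this cone has only factorial hypersurface singularities.
The canonical bundle $\cO(-2,-5)$ of $\PP^1 \times \mathcal Q$ is not a power of $\cO(1,1)$, so the vertex is neither Gorenstein nor factorial.
Yet the vertex lies in the two-dimensional singular locus $\mathrm{Hom}(V_2, V_3/V_2)$.
The preimage of $X$ in the complete flag variety of type $D_6$ behaves in the same way.
\end{exa}

\begin{prob}
In the other Lie types, classify the pairs $v < w$ with $\Pic(Y_{v,w}^*) \neq 0$.
\end{prob}

Theorem~\ref{T: Main} tells us where the canonical module needs only one generator.
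For a matrix Schubert variety, $\topGro_w$ describes the generators of lowest degree, and Example~\ref{E: ladder} shows that there can be others.

\begin{prob}
Describe all minimal generators of the canonical module of a matrix Schubert variety, for instance by extending the snow diagrams of~\cite{PY}.
\end{prob}

\'Ulfarsson and Woo~\cite{UW} characterize the Schubert varieties that are local complete intersections, and they conjecture a description of the locus where this property fails.

\begin{prob}
Determine the locus where $X_w$ is not a local complete intersection.
\end{prob}

Finally, Theorem~\ref{T: KL} presents the linear coefficient of $P_{u,w}(q)$ as a rank.

\begin{prob}
Find a combinatorial rule that selects a basis among the rows of $\epsilon_{u,w}$.
\end{prob}

\end{document}
```

**Correction to the example at the end of §5.** Its last two sentences are garbled, and no proof uses them. Replace them with:

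The six permutations covered by $w = 34512$ are $34152$, $31542$, $14532$, $34215$, $32514$ and $24513$. The permutation $14532$ lies above $13524$ but not above $31425$, and $34215$ lies above $31425$ but not above $13524$. So the two rows of $\epsilon_{u,w}$ are independent, in agreement with $P_{u,w}(q) = 1 + 2q$.
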